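\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\title{Elliptic Reeb orbit on the tight $\R P^3$ via finite dimensional Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ferreira's theorem on the existence of an elliptic Reeb orbit with Conley--Zehnder index $1$ on the tight real projective three-space. The orbit is a limit of critical points of a Rayleigh quotient on spheres of trigonometric polynomials. No pseudoholomorphic curves, Floer theory or equivariant homology are used. The argument also bounds the period of the orbit and applies to degenerate contact forms.
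\end{abstract}

\section{Introduction}

A contact form $\lambda$ on a closed three-manifold $Y$ determines a plane field $\xi=\ker\lambda$ and a \emph{Reeb vector field} $R$, which spans the kernel of $d\lambda$ and satisfies $\lambda(R)=1$. By a \emph{Reeb orbit} we mean a periodic trajectory $\gamma\colon\R/T\Z\to Y$ of $R$, possibly multiply covered. The linearized flow at time $T$ restricts to a symplectic automorphism $P_\gamma$ of $\xi_{\gamma(0)}$. The orbit is \emph{elliptic} if the spectrum of $P_\gamma$ lies on the unit circle, and \emph{hyperbolic} otherwise. The form $\lambda$ is \emph{nondegenerate} if no $P_\gamma$ has the eigenvalue $1$.

Dell'Antonio, D'Onofrio and Ekeland \cite{DDE} found an elliptic orbit on every strictly convex hypersurface of $\R^{2n}$ that is symmetric about the origin. Their variational proof depends on convexity. Using pseudoholomorphic curves, Abreu and Macarini \cite{AM} and, in dimension three, Hryniewicz and Salom\~ao \cite{HS} replaced convexity by a condition on Conley--Zehnder indices. Ferreira \cite{F} then obtained a result of this kind on $\R P^3$ from embedded contact homology (ECH). In this paper we prove his result with ordinary Morse theory on a finite dimensional sphere.

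\subsection{Reeb orbits of low index on $\R P^3$}

Let $\lambda_0=\frac12\sum_{k=1}^2(x_k\,dy_k-y_k\,dx_k)$, viewed on $\C^2$, on $S^3$ or on $\R P^3$. Up to isotopy, $\ker\lambda_0$ is the only tight contact structure on the oriented manifold $\R P^3$ \cite[Theorem 2.1]{Ho}, and complex conjugation changes the sign of $\lambda_0$. So, after a diffeomorphism, any contact form on $\R P^3$ with tight kernel is
\[
\lambda=f\lambda_0,\qquad f\colon\R P^3\to(0,\infty).
\]
The symplectic bundle $\xi$ is trivial. Its trivialization is unique up to homotopy because $H^1(\R P^3;\Z)=0$, and we write $CZ(\gamma)$ for the Conley--Zehnder index in this trivialization.

\begin{defi}
We call $\lambda$ linearly positive if all contractible Reeb orbits have $CZ\geq1$, and dynamically convex if they all have $CZ\geq3$.
\end{defi}

\begin{theorem}[Theorem 1.4 in \cite{F}]\label{main}
Consider a nondegenerate contact form on $\R P^3$ with tight kernel. If it is linearly positive and none of its contractible Reeb orbits has $CZ=2$, then it has an elliptic Reeb orbit with $CZ=1$. This applies in particular to nondegenerate dynamically convex forms.\footnote{For these forms tightness is automatic \cite{HWZ}.}
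\end{theorem}

Theorem \ref{main} follows in a few lines from the next statement, which makes no assumption on indices.

\begin{theorem}\label{low}
Every nondegenerate contact form $f\lambda_0$ on $\R P^3$ has a noncontractible Reeb orbit $\gamma$ with $CZ(\gamma)\leq1$ and period in $[\frac\pi2\min f,\frac\pi2\max f]$.
\end{theorem}

Here is the idea. Noncontractible orbits lift to solutions of a nonlinear eigenvalue problem $-i\dot x=T\nabla H(x)$ in $\C^2$ with $x(1)=-x(0)$. We truncate Fourier series and apply to the Rayleigh quotient the minimax which, in a linear problem, gives the first positive eigenvalue. At truncation order $N$ this produces a critical point with Morse index at most $4N$. These critical points subconverge to an orbit $\gamma$, and a linear computation shows that their Morse indices are eventually at least $4N+CZ(\gamma)-1$.

Besides the classification quoted above, which is also the first step in \cite{F}, we use only the Morse theory of \cite[Part I]{Mi}, the Arzel\`a--Ascoli theorem and the basic properties of the index listed in Section \ref{paths}.

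\subsection{Earlier approaches}

The proof in \cite{F} relies on the $U$ map of ECH, on Taubes' isomorphism with Seiberg--Witten Floer cohomology, on global surfaces of section and on a dynamical characterization of the tight $S^3$. Macarini observed that an index $1$ orbit can instead be read off from $S^1$-equivariant symplectic homology \cite[Remark 1.5]{F}. That argument is quick to state, but it rests on the construction, invariance and computation of a Floer theory. The work in both proofs is to produce an orbit of low index, and this is the part we replace. The last step, in which ellipticity is deduced from the index of $\gamma^2$, is theirs.

On the variational side, the closest work is that of Liu and Long \cite{LL}. Following Viterbo \cite{V}, they study antiperiodic orbits on symmetric star-shaped hypersurfaces by means of modified Hamiltonians, a dual action functional, a finite dimensional reduction and $S^1$-equivariant critical modules. Linear positivity already bounds the index from below, so we need only an upper bound, and for this none of these constructions is required.

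The tools we do use are classical. Fourier truncation combined with linking goes back to Rabinowitz \cite{R}, Morse index bounds at minimax points can be found in Lazer and Solimini \cite{LS}, and Lemma \ref{index} is a version of the index formula of Conley and Zehnder \cite{CZ}, see also Fei and Qiu \cite{FQ}. They have been combined before in fixed period problems with symmetry, for instance by Tang \cite{T}. What we add is their application to a homogeneous quotient on a compact sphere, which gives Theorem \ref{main} directly.

\section{Quick review on the index and the lift to $\C^2$}

We write $u\cdot v$ for the real inner product on $\C^n=\R^{2n}$ and put $\omega(u,v)=iu\cdot v$. Then $\lambda_0=\frac12\omega(z,\cdot)$ at the point $z$, and $d\lambda_0=\omega$. Matrices are real, and a complex number stands for the matrix of multiplication by it.

\subsection{Conley--Zehnder index}\label{paths}

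A smooth path $\Phi\colon[0,1]\to\Sp(2n)$ with $\Phi(0)=I$ is \emph{nondegenerate} if $\Phi(1)-I$ is invertible. Its index $CZ(\Phi)\in\Z$ has the following properties, see \cite[Theorem 3.3]{SZ} and \cite{G}.
\begin{enumerate}[label=(\roman*)]
\item\label{hom} Two nondegenerate paths have the same index if and only if they are smoothly homotopic through nondegenerate paths.
\item\label{sum} The index is additive under direct sums and invariant under conjugation.
\item\label{loop} If $\Lambda$ is a loop based at $I$, then $CZ(\Lambda\Phi)=2m(\Lambda)+CZ(\Phi)$. The Maslov index $m$ is a free homotopy invariant of loops, equal to the degree of $\det_\C\Lambda$ when $\Lambda$ is unitary.
\item\label{norm} In $\Sp(2)$ one has $CZ(e^{2\pi i\theta t})=2\lfloor\theta\rfloor+1$ for $\theta\notin\Z$, and $CZ(e^{ti\kappa})=0$, where $\kappa=\mathrm{diag}(1,-1)$ is complex conjugation.
\end{enumerate}
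We also need the standard iteration formulas for an orbit $\gamma$ of a nondegenerate form in dimension three. If $\gamma$ is hyperbolic, then
\begin{equation}\label{hyp}
CZ(\gamma^2)=2\,CZ(\gamma).
\end{equation}
If $\gamma$ is elliptic with rotation number $\theta$, then
\begin{equation}\label{ell}
CZ(\gamma)=2\lfloor\theta\rfloor+1,\qquad CZ(\gamma^2)=2\lfloor2\theta\rfloor+1.
\end{equation}

\subsection{From $\R P^3$ to $\C^2$}

Regard $f$ as an even function on $S^3$ and set
\[
H(z)=\frac{|z|^2}{f(z/|z|)},\qquad H(0)=0,\qquad \Sigma=H^{-1}(1).
\]
The function $H$ is even, homogeneous of degree two and smooth away from $0$. Hence it is $C^1$ on $\C^2$, its Hessian $H''$ is bounded on $\C^2\setminus\{0\}$, and $|\nabla H(z)|\leq C|z|$. The map $z\mapsto\sqrt{f(z)}\,z$ identifies $(\R P^3,f\lambda_0)$ with $(\Sigma/\{\pm1\},\lambda_0)$, and Euler's identity shows that $R=i\nabla H$ on $\Sigma$. So the noncontractible Reeb orbits of period $T$ are given by the solutions of
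\begin{equation}\label{orbit}
x\colon[0,1]\to\Sigma,\qquad -i\dot x=T\nabla H(x),\qquad x(1)=-x(0).
\end{equation}

To compute indices we need a frame. For $z=(z_1,z_2)\in\Sigma$, put $jz=(-\bar z_2,\bar z_1)$ and let $p_z(v)=v-\frac12dH_z(v)\,z$ be the projection onto $T_z\Sigma$ along $z$. Let $M(z)$ be the matrix that sends the real basis $(1,0),(i,0),(0,1),(0,i)$ of $\C^2$ to
\[
z,\qquad \tfrac12R(z),\qquad p_z(jz)/|z|,\qquad p_z(ijz)/|z|.
\]

\begin{lemma}\label{frame}
We have $M(z)\in\Sp(4)$ and $M(-z)=-M(z)$, and the last two columns of $M$ descend to a symplectic trivialization of $\xi$ on $\R P^3$. For any path $x$ in $\Sigma$ with $x(1)=-x(0)$, the loop $\Lambda(t)=e^{-\pi it}M(x(t))$ has Maslov index $-1$.
\end{lemma}

\begin{proof}
We have $\omega(z,\frac12R)=\lambda_0(R)=1$, and the $\omega$-complement of $\mathrm{span}(z,R)$ is $\ker\lambda_0\cap\ker dH=\xi_z$. The vectors $jz$ and $ijz$ are $\omega$-orthogonal to $z$. So their images under $p_z$ lie in $\xi_z$ and have symplectic product $\omega(jz,ijz)=|z|^2$. All four columns are odd in $z$, and the first assertion follows.

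For the second, deform $H$ linearly to $|z|^2$ and project $x$ radially to the moving hypersurface. This moves $\Lambda$ through loops. At the end of the deformation, $M(z)$ is the complex matrix with columns $z$ and $jz$, which lies in $SU(2)$. Then $\det_\C\Lambda(t)=e^{-2\pi it}$.
\end{proof}

\section{Elliptic Reeb orbit via Morse theory}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the real inner product and the norm of $L^2([0,1],\C^2)$, and let $L=-i\,d/dt$. For $N\geq1$, define
\[
E_N=\Big\{\sum_{k=-N}^Ne^{(2k+1)\pi it}c_k\ \Big|\ c_k\in\C^2\Big\},
\]
and let $\Pi_N$ be the orthogonal projection onto $E_N$. Every $v\in E_N$ satisfies $v(1)=-v(0)$, and $L$ multiplies the $k$-th mode by $(2k+1)\pi$. For a path $S(t)$ of symmetric $4\times4$ matrices, let $\ind_N(S)$ be the number of negative eigenvalues of the real quadratic form
\[
Q_S(v)=\langle Lv-Sv,v\rangle,\qquad v\in E_N.
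\]
Likewise, the Morse index of a possibly degenerate critical point is the number of negative eigenvalues of its Hessian.

\subsection{Distinguished orbit via linking}

We start with two lemmas. The first finds critical points and the second lets us pass to the limit.

\begin{lemma}\label{link}
Let $E=E^-\oplus E^+$ be a finite dimensional Euclidean space with $d=\dim E^-\geq2$, and let $u\in E^+$ be nonzero. Denote by $\Sph$, $\Sph^\pm$ and $\Sph^u$ the unit spheres of $E$, $E^\pm$ and $E^-\oplus\R u$. If $g\in C^2(\Sph)$ satisfies $\max_{\Sph^-}g<\min_{\Sph^+}g$, then $g$ has a critical point with Morse index at most $d$ and value in $[\min_{\Sph^+}g,\max_{\Sph^u}g]$.
\end{lemma}

\begin{proof}
Suppose first that $g$ is a smooth Morse function. Pick regular values $a,b$ with $\max_{\Sph^-}g<a<\min_{\Sph^+}g$ and $b>\max_{\Sph^u}g$, such that all critical values in $[a,b]$ lie in the stated interval. Then
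\[
\Sph^-\subset\{g\leq a\}\subset\Sph\setminus\Sph^+ .
\]
The last set retracts onto $\Sph^-$, so the class of $\Sph^-$ in $H_{d-1}(\{g\leq a\})$ is nonzero. In $\{g\leq b\}$, however, $\Sph^-$ bounds a hemisphere of $\Sph^u$. Hence $H_d(\{g\leq b\},\{g\leq a\})\neq0$, and $g$ has a critical point of index $d$ with value in $[a,b]$.

In general, approximate $g$ in $C^2$ by smooth Morse functions and take a limit point of the critical points just found. A limit of quadratic forms with $d$ negative eigenvalues has at most $d$ of them.
\end{proof}

\begin{lemma}\label{compact}
Suppose that, along a sequence $N\to\infty$, we have $v_N\in E_N$ and $Lv_N=\Pi_Nh_N$ with $\|h_N\|$ bounded. Then a subsequence of $v_N$ converges uniformly to a path $v$ with $v(1)=-v(0)$. If along this subsequence $h_N$ converges in $L^2$ to a continuous path $h$, then $v$ is $C^1$ and $Lv=h$.
\end{lemma}

\begin{proof}
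Since $\|\dot v_N\|\leq\|h_N\|$, we have $|v_N(t)-v_N(s)|\leq\|h_N\|\,|t-s|^{1/2}$. Taking $s=0$ and $t=1$ also gives $2|v_N(0)|\leq\|h_N\|$. So the Arzel\`a--Ascoli theorem applies. The union of the $E_N$ is dense in $L^2$, hence $h_N\to h$ implies $\Pi_Nh_N\to h$. We can then pass to the limit in $v_N(t)=v_N(0)+i\int_0^t\Pi_Nh_N$.
\end{proof}

\begin{prop}\label{exist}
Problem \eqref{orbit} has a solution $x$ with $T\in[\frac\pi2\min f,\frac\pi2\max f]$ and the following property. If $S'$ is a continuous path of symmetric matrices such that $TH''(x(t))-S'(t)$ is positive definite for all $t\in[0,1]$, then $\ind_N(S')\leq4N$ for infinitely many $N$.
\end{prop}

\begin{proof}
Consider the Rayleigh quotient
\[
g(v)=\frac{\langle Lv,v\rangle}{2\int_0^1H(v)\,dt},\qquad v\in E_N\setminus\{0\}.
\]
A nonzero $v\in E_N$ vanishes at only finitely many times, and $H''$ is bounded and continuous away from $0$. So $g$ is $C^2$ by dominated convergence.

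Let $E^-$ be spanned by the modes $k<0$ and $E^+$ by the modes $k\geq0$, and let $u=(e^{\pi it},0)$. Then $\dim E^-=4N$. From $|z|^2/\max f\leq H(z)\leq|z|^2/\min f$ we get
\[
g<0\ \text{ on }\Sph^-,\qquad g\geq\tfrac\pi2\min f\ \text{ on }\Sph^+,\qquad g\leq\tfrac\pi2\max f\ \text{ on }\Sph^u.
\]
Lemma \ref{link} gives a critical point of $g|_\Sph$ with Morse index at most $4N$ and value $T_N\in[\frac\pi2\min f,\frac\pi2\max f]$. Since $g$ is constant on rays, every positive multiple of this point is a critical point of $g$ with the same value and index. Let $x_N$ be the multiple with $\int_0^1H(x_N)\,dt=1$. The equation $dg(x_N)=0$ reads
\[
Lx_N=\Pi_N\big(T_N\nabla H(x_N)\big),
\]
and the Hessian of $g$ at $x_N$ is $Q_{S_N}$, where $S_N=T_NH''(x_N)$. Thus $\ind_N(S_N)\leq4N$.

The normalization bounds $\|x_N\|$, and therefore $\|T_N\nabla H(x_N)\|$. By Lemma \ref{compact}, along a subsequence we have $T_N\to T$ and $x_N\to x$ uniformly, with $x(1)=-x(0)$ and $Lx=T\nabla H(x)$. The function $H(x(t))$ is constant and has integral $1$, so $x$ solves \eqref{orbit}.

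In particular $x$ avoids the origin, and hence $S_N\to TH''(x)$ uniformly. For large $N$ in the subsequence it follows that $S_N\geq S'$. Then $Q_{S_N}\leq Q_{S'}$, and so $\ind_N(S')\leq\ind_N(S_N)\leq4N$.
\end{proof}

\subsection{Morse index and Conley--Zehnder index}

For a smooth path $S$ of symmetric matrices on $[0,1]$, let $\Phi_S$ be the solution of $\dot\Phi=iS\Phi$ with $\Phi(0)=I$. Every smooth path $\Phi$ in $\Sp(4)$ starting at $I$ arises in this way, from $S=-i\dot\Phi\Phi^{-1}$. We do not require $S$ to be periodic.

\begin{lemma}\label{index}
If the path $e^{-\pi it}\Phi_S(t)$ is nondegenerate, then for all large $N$
\[
\ind_N(S)=4N+2+CZ\big(e^{-\pi it}\Phi_S\big).
\]
\end{lemma}

\begin{proof}
The hypothesis says that $Lv=Sv$ has no nonzero solution with $v(1)=-v(0)$. Let $S^r$, $r\in[0,1]$, be a smooth family with this property. We claim that for large $N$ all the forms $Q_{S^r}$ are nondegenerate on $E_N$. Otherwise, along a sequence $N\to\infty$, there are $r_N\to r$ and $v_N\in E_N$ with $\|v_N\|=1$ and $Lv_N=\Pi_N(S^{r_N}v_N)$. Lemma \ref{compact} then gives a solution of $Lv=S^rv$ with $\|v\|=1$ and $v(1)=-v(0)$, a contradiction. It follows that $\ind_N(S^0)=\ind_N(S^1)$ for large $N$.

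By \ref{hom}, it now suffices to check the formula on one example for each value of the index. Take $S(t)=\pi I+e^{\pi it}Be^{-\pi it}$ with $B=B_1\oplus B_2$, where each $2\times2$ block is either $2\pi\theta I$ for some $\theta\notin\Z$, or $\kappa$. Then $e^{-\pi it}\Phi_S=e^{tiB}$, and by \ref{sum} and \ref{norm} these paths realize every integer. Writing $v=e^{\pi it}(w_1,w_2)$, we get
\[
Q_S(v)=q_1(w_1)+q_2(w_2),\qquad q_l(w)=\langle Lw-B_lw,w\rangle,
\]
where $w$ ranges over the sums $\sum_{|k|\leq N}c_ke^{2\pi ikt}$ with $c_k\in\C$, a space of real dimension $4N+2$. It remains to see that $q_l$ has $2N+1+CZ(e^{tiB_l})$ negative eigenvalues for large $N$.
\begin{enumerate}
\item \textbf{Case $B_l=2\pi\theta I$.} The form is diagonal, and its negative modes are those with $-N\leq k\leq\lfloor\theta\rfloor$. They span a space of real dimension $(2N+1)+(2\lfloor\theta\rfloor+1)$.
\item \textbf{Case $B_l=\kappa$.} The form $q_l(w)=\langle Lw,w\rangle-\int_0^1\mathrm{Re}(w^2)\,dt$ is nondegenerate for large $N$ by the claim, and it changes sign under $w\mapsto i\bar w$. So exactly $2N+1$ of its eigenvalues are negative.\qedhere
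\end{enumerate}
\end{proof}

\subsection{Index and ellipticity of the orbit}

\begin{proof}[Proof of Theorem \ref{low}]
Let $x$ and $T$ be given by Proposition \ref{exist}, let $\gamma$ be the corresponding noncontractible Reeb orbit, and put $S=TH''(x)$. The path $\Phi_S$ is the linearization along $x$ of the flow of $Ti\nabla H$. This flow is autonomous and commutes with dilations, so $\Phi_S(t)$ sends $R(x(0))$ to $R(x(t))$ and $x(0)$ to $x(t)$. Being symplectic, it also sends $\xi_{x(0)}$ to $\xi_{x(t)}$. With $M_0=M(x(0))$, we therefore have
\[
K(t):=\Phi_S(t)M_0=M(x(t))\big(I\oplus\Psi(t)\big),
\]
where $\Psi(t)\in\Sp(2)$ is the linearized Reeb flow on $\xi$ in the trivialization of Lemma \ref{frame}. By definition, $CZ(\gamma)=CZ(\Psi)$.

For small $\epsilon>0$, define $S'$ by $\Phi_{S'}(t)=K(t)e^{-i\epsilon t}M_0^{-1}$. Since $KiK^\top=i$, differentiation gives
\[
S'=S-\epsilon\,(KK^\top)^{-1}.
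\]
So $S-S'$ is positive definite, and Proposition \ref{exist} applies to $S'$. On the other hand, with $\Lambda$ as in Lemma \ref{frame},
\[
M_0^{-1}\big(e^{-\pi it}\Phi_{S'}(t)\big)M_0=\big(M_0^{-1}\Lambda(t)\big)\big(e^{-i\epsilon t}\oplus\Psi(t)e^{-i\epsilon t}\big).
\]
The first factor on the right is a loop based at $I$ with Maslov index $-1$. The two summands in the second factor are nondegenerate for small $\epsilon$, with indices $-1$ and $CZ(\gamma)$. By \ref{sum} and \ref{loop}, the path $e^{-\pi it}\Phi_{S'}$ is nondegenerate with index $CZ(\gamma)-3$. Proposition \ref{exist} and Lemma \ref{index} now give, for infinitely many $N$,
\[
4N\geq\ind_N(S')=4N+CZ(\gamma)-1.
\]
Hence $CZ(\gamma)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the contact form as $f\lambda_0$ and let $\gamma$ be the orbit from Theorem \ref{low}. Its double $\gamma^2$ is contractible, so the hypotheses say that $CZ(\gamma^2)$ is positive and different from $2$. If $\gamma$ were hyperbolic, then by \eqref{hyp} the integer $CZ(\gamma^2)$ would be even and at most $2$, which is impossible. So $\gamma$ is elliptic. By \eqref{ell}, the positivity of $CZ(\gamma^2)$ gives $\theta\geq0$, and then $CZ(\gamma)\geq1$. Therefore $CZ(\gamma)=1$.
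\end{proof}

\begin{rmk}
The hypothesis on index $2$ orbits was applied only to $\gamma^2$. So it is enough to assume that the contractible orbits of index $2$ are embedded. This gives the existence statement of \cite[Theorem 1.6]{F} without its assumption on the ECH spectrum. We do not recover the additional action estimates of \cite{F} that come from that spectrum; our period bound is the one in Theorem \ref{low}.
\end{rmk}

\begin{rmk}
Both theorems hold for degenerate forms if $CZ$ denotes the lower semicontinuous extension of the index, that is, the lower limit over nearby nondegenerate paths. Indeed, the trace of $\Psi(1)e^{-i\epsilon}$ has the form $\alpha\cos\epsilon+\beta\sin\epsilon$, so it differs from $2$ for all small $\epsilon>0$. The proof of Theorem \ref{low} then gives $CZ(\Psi e^{-i\epsilon t})\leq1$, whence $CZ(\gamma)\leq1$. For Theorem \ref{main}, the hyperbolic case is excluded as before. If $CZ(\gamma)\leq0$, then $\Psi$ is a limit of paths with index at most $0$ whose endpoints have no eigenvalue $\pm1$. Their doubles have index at most $0$ by \eqref{hyp} and \eqref{ell}, which hold for all such paths. So $CZ(\gamma^2)\leq0$, contrary to linear positivity.
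\end{rmk}

\end{document}
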